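\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conditionA}{Condition~A}
\newtheorem*{conditionAA}{Condition~A${}'$}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,d}
\newcommand\VV{\mathbf V}
\newcommand\vv{\mathbf v}
\newcommand\ind[1]{\mathbf 1_{\{#1\}}}
\newcommand\dto{\overset{\mathrm d}{\to}}
\newcommand\sumjb{\sum_{j=1}^b}
\newcommand\prodjb{\prod_{j=1}^b}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
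\newcommand\gd{\delta}
\newcommand\gl{\lambda}
\newcommand\gL{\Lambda}
\newcommand\gss{\sigma^2}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The size of random fragmentation trees: a short proof]
{A short proof of the phase transition for the size of random
fragmentation trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Janson and Neininger proved that the size of a random fragmentation tree
has either normal or periodic fluctuations, according to the location of
the roots of a characteristic equation. We give a short, self-contained
proof of all three cases of their theorem, including the formulas for the
asymptotic variance and the rate of convergence in the periodic case.

The centred size is a sum of orthogonal terms, one for each node. This sum
and a single renewal estimate give the first two moments and the periodic
case. The two normal cases then follow from one Taylor expansion.
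\end{abstract}

\maketitle

\section{The problem and result}\label{Sintro}

An object of size $x$ is cut into $b\ge2$ pieces, whose relative sizes form
a random vector $\VV=(V_1,\dots,V_b)$ with
\begin{equation}\label{simplex}
 0\le V_j<1,\qquad \sumjb V_j=1.
\end{equation}
The pieces are cut in their turn, independently and according to the same
law, except that an object of size less than $1$ is never cut. The problem
is to describe the total number $N(x)$ of cuts when $x$ is large.

Dean and Majumdar \cite{DM} predicted that $N(x)$ is asymptotically normal
for some laws of $\VV$ and not for others. Janson and Neininger \cite{JN}
proved this by developing a contraction method with a continuous parameter.
Central limit theorems for general branching processes have since been
obtained by Charmoy, Croydon and Hambly \cite{CCH} and by Iksanov, Kolesko
and Meiners \cite{IKM}. The latter paper treats the present model as an
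application, and it is extended to several types in \cite{KKM}. Our purpose
is to prove the theorem of Janson and Neininger without any such general
theory.

Index the pieces by the finite words $J$ in the letters $1,\dots,b$, and let
$|J|$ be the length of $J$. Attach to each word an independent copy
$\VV^{(J)}$ of $\VV$, with $\VV^{(\emptyset)}=\VV$, and put
$L_\emptyset:=1$ and $L_{Jj}:=L_JV_j^{(J)}$. Then
\begin{equation}\label{Ndef}
 N(x)=\sum_J\ind{xL_J\ge1},\qquad x\ge0.
\end{equation}
The words counted here are the nodes of the \emph{fragmentation tree}.
Sorting them by their first letter gives
\begin{equation}\label{rec}
 N(x)=\ind{x\ge1}+\sumjb N^{(j)}(xV_j),
\end{equation}
where $\VV,N^{(1)},\dots,N^{(b)}$ are independent and each $N^{(j)}$ is a
copy of $N$.

For $\Re z>0$, with $0^z:=0$, let
\[
 \phi(z):=\E\sumjb V_j^z,\qquad
 \psi(z):=\E\Bigl|\sumjb V_j^z-\phi(z)\Bigr|^2 .
\]
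The function $\phi$ is analytic, and it is strictly decreasing on
$(0,\infty)$, with $\phi(1)=1$ and
\[
 \ga:=-\phi'(1)=-\E\sumjb V_j\ln V_j>0.
\]
By a \emph{root} we mean a solution of the characteristic equation
$\phi(\gl)=1$ with $\Re\gl>0$. Thus $1$ is a simple root, and the other
roots come in non-real conjugate pairs. We use the two regularity conditions
of \cite{JN}.

\begin{conditionA}
For every $j$, the restriction of the law of $V_j$ to $(0,1)$ has a density.
(There may be an atom at $0$.)
\end{conditionA}

\begin{conditionAA}
The support of $\VV$ contains a non-empty relatively open subset of the
simplex $\{\vv\in[0,1]^b:\sum_jv_j=1\}$.
\end{conditionAA}

Under Condition~A, Lemma~\ref{Lrenewal} shows that the roots can be listed as
$\gl_1=1,\gl_2,\dots$ with $1>\Re\gl_2\ge\Re\gl_3\ge\cdots$. We read
$\Re\gl_2$ as $-\infty$ when there is no second root. Finally,
$\ell_2(X,Y)$ denotes the infimum of $\|X'-Y'\|_2$ over all couplings
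$(X',Y')$ of the laws of $X$ and $Y$.

The result is the following. It is \cite[Theorem~1.3]{JN}, with the values of
$\gb$ from \cite[Theorem~3.1]{JN}.

\begin{theorem}[Janson and Neininger]\label{T1}
Assume Condition~A, and let $x\to\infty$.
\begin{enumerate}
\item
Suppose that $\Re\gl_2<1/2$. Then $\E N(x)=\ga^{-1}x+o(\sqrt x)$,
$\Var N(x)\sim\gb x$ and
\[
 \frac{N(x)-\ga^{-1}x}{\sqrt x}\dto\mathcal N(0,\gb),
\]
where
\begin{equation}\label{beta1}
 \gb=\frac1{2\pi\ga}\int_{-\infty}^\infty
 \frac{\psi(\frac12+\ii u)}
 {|\frac12+\ii u|^2\,|1-\phi(\frac12+\ii u)|^2}\dd u\in(0,\infty).
\end{equation}
\item
Suppose that $\Re\gl_2=1/2$, that all roots with real part $1/2$ are simple,
and that Condition~A${}'$ holds. Then $\E N(x)=\ga^{-1}x+O(\sqrt x)$,
$\Var N(x)\sim\gb x\ln x$ and
\[
 \frac{N(x)-\ga^{-1}x}{\sqrt{x\ln x}}\dto\mathcal N(0,\gb),
\]
where
\begin{equation}\label{beta2}
 \gb=\frac1\ga\sum_{k:\,\Re\gl_k=1/2}
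 \frac{\psi(\gl_k)}{|\gl_k\phi'(\gl_k)|^2}\in(0,\infty).
\end{equation}
\item
Suppose that $\Re\gl_2>1/2$, that $\gl_2$ and $\overline{\gl_2}$ are simple,
and that no other root has the same real part. Then there are
$\gamma\in\mathbb C\setminus\{0\}$ and $\kappa\in(1/2,\Re\gl_2)$ such that
$\E N(x)=\ga^{-1}x+\Re(\gamma x^{\gl_2})+O(x^\kappa)$ and
\begin{equation}\label{rate}
 \ell_2\biggl(\frac{N(x)-\ga^{-1}x}{x^{\Re\gl_2}},\,
 \Re\bigl(\Xi e^{\ii\Im\gl_2\ln x}\bigr)\biggr)
 =O\bigl(x^{\kappa-\Re\gl_2}\bigr).
\end{equation}
Here $\Xi$ has the unique law on $\mathbb C$ with mean $\gamma$ and finite
second moment for which
\begin{equation}\label{fix}
 \Xi\overset{\mathrm d}{=}\sumjb V_j^{\gl_2}\,\Xi^{(j)},
\end{equation}
where $\VV,\Xi^{(1)},\dots,\Xi^{(b)}$ are independent and each $\Xi^{(j)}$
is a copy of\/ $\Xi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{JN} obtains the mean from a smoothed Laplace inversion,
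and the variance from the key renewal theorem and a second-order renewal
theorem. It then proves two general contraction theorems, one in Zolotarev's
metric and one in $\ell_2$. The route through \cite{IKM} uses Nerman's law of
large numbers and the martingale central limit theorem. Both approaches apply
far beyond Theorem~\ref{T1}.

The proof below uses none of these renewal, contraction or limit theorems,
and no moment of $N(x)$ beyond the second. Its only tools are Fourier
inversion, Plancherel's identity, the residue theorem and L\'evy's continuity
theorem. It also gives slightly more than is stated: an error bound for the
characteristic function in (i) and (ii), and in (iii) an approximation in
$L^2$ by a single variable $\Xi$ defined on the tree itself.
\end{remark}

\begin{remark}
The ingredients have the following sources. Writing a branching process and
its martingale limits as sums of centred contributions of the individuals,
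as in Lemma~\ref{Lorth} and in case (iii), is a central device of \cite{IKM},
which is the closest earlier work after \cite{JN}. The splitting of a density
in Lemma~\ref{Lrenewal} is due to Stone \cite{Stone}; for expansions of
renewal measures involving the roots, see Sgibnev \cite{Sgibnev}.
Theorem~\ref{Tnormal} is an instance of Pittel's principle \cite{Pittel} that
a normal law with nearly linear mean and variance almost solves the
recursion. The renewal equation for the variance, the cancellation of the
linear term in it, and the use of Plancherel's identity for \eqref{beta1}
come from \cite{JN}.

What we add is the way these fit together. Stone's splitting handles the mean
and the variance at once, and its error terms are strong enough for Pittel's
comparison to close in one step, also in the critical case (ii).
\end{remark}

Section~\ref{Sprel} contains two lemmas, from which the mean and variance are
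derived in Section~\ref{Smean}. The normal approximation is in
Section~\ref{Snormal}, and the proof is completed in Section~\ref{Sproof}.
Section~\ref{Sex} gives an example.

\section{Further preliminaries}\label{Sprel}

From now on, $\vv$ denotes a point of the simplex. Estimates with $O$ hold on
the whole of the stated range of $x$, with non-random constants that do not
depend on $\vv$. Let $m(x):=\E N(x)$ and $\gss(x):=\Var N(x)$. Both vanish for
$x<1$.

By independence, $\E\sum_{|J|=n}L_J^z=\phi(z)^n$. Hence
\begin{equation}\label{geom}
 \E\sum_JL_J^z=\frac1{1-\phi(z)},\qquad \Re z>1,
\end{equation}
with absolute convergence. Since $N(x)\le\sum_J(xL_J)^2$, we have
$m(x)\le x^2/(1-\phi(2))$. In particular, $N(x)<\infty$ a.s.

For a locally bounded measurable function $F:[0,\infty)\to\mathbb C$, define
\begin{equation}\label{DM}
 D_F(x,\vv):=\sumjb F(xv_j)-\E\sumjb F(xV_j),\qquad
 M_F(x):=\sum_JD_F\bigl(xL_J,\VV^{(J)}\bigr).
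\end{equation}
Both are linear in $F$. Because a cut preserves the total size,
\begin{equation}\label{kill}
 D_F=0\qquad\text{when }F(x)=cx.
\end{equation}

\begin{lemma}\label{Lorth}
Let $s>1/2$, and suppose that $F(x)=O(x^s)$ for $x\ge0$. Then the terms of
$M_F(x)$ are centred and orthogonal, the series converges in $L^2$, and
$\|M_F(x)\|_2=O(x^s)$ for $x\ge0$. Moreover,
\begin{equation}\label{main}
 N(x)=m(x)+M_m(x)\qquad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
List the words in order of increasing length. Then $\VV^{(J)}$ is independent
of $L_J$ and the preceding terms, taken together, and $\E D_F(y,\VV)=0$ for
each fixed $y$. So the terms are centred and orthogonal. Since
$|D_F(y,\vv)|\le Cy^s$, the sum of their squared norms is at most
$C^2x^{2s}/(1-\phi(2s))$, by \eqref{geom}.

This applies to $F=m$, with $s=2$. Taking expectations in \eqref{rec}, we see
that
\[
 D_m\bigl(xL_J,\VV^{(J)}\bigr)
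 =\ind{xL_J\ge1}+\sumjb m(xL_{Jj})-m(xL_J).
\]
Almost surely, only finitely many of the numbers $m(xL_J)$ are non-zero. The
sum over $J$ therefore telescopes to $N(x)-m(x)$.
\end{proof}

Put $h(x):=\E D_m(x,\VV)^2$, which also vanishes for $x<1$. By \eqref{main}
and orthogonality, $\gss$ is locally bounded and
\begin{equation}\label{var}
 \gss(x)=\E\sum_Jh(xL_J)=h(x)+\E\sumjb\gss(xV_j),
\end{equation}
where the second equality comes from sorting the words by their first letter.
Thus both $m(x)$ and $\gss(x)$ have the form $\E\sum_Jf(xL_J)$. The next lemma
estimates such sums. Let $\gL_\gd$ be the set of roots with $\Re\gl\ge\gd$.

\begin{lemma}\label{Lrenewal}
Assume Condition~A, and let $0<\gd\le1$. Then $\gL_\gd$ is finite, and
$\gL_1=\{1\}$. Suppose further that the roots in $\gL_\gd$ are simple. If $f$
is measurable, vanishes on $[0,1)$ and satisfies $f(x)=O(x^\gd)$ for $x\ge1$,
then
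\begin{equation}\label{renewal}
 \E\sum_Jf(xL_J)
 =\sum_{\gl\in\gL_\gd}\frac{x^\gl}{-\phi'(\gl)}
 \int_1^x\frac{f(y)}{y^{\gl+1}}\dd y+O(x^\gd),\qquad x\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi(z)=\int_0^\infty e^{-zt}g(t)\dd t$, where the integrable
function $g\ge0$ is the sum of the (possibly defective) densities of the
variables $-\ln V_j$. If $\Re z\ge1$ and $z\ne1$, then $\Re e^{-zt}<e^{-t}$
for a.e.\ $t>0$, so $\Re\phi(z)<1$. Thus $\gL_1=\{1\}$.

Write $g=g_0+g_1$, where $g_0$ is smooth with compact support in $(0,\infty)$
and $\int|g_1|\le1/2$. Let $\phi_0$ and $\phi_1$ be the Laplace transforms of
$g_0$ and $g_1$. In the half-plane $\Re z>0$ we have $|\phi_1|\le1/2$ and,
after two integrations by parts, $\phi_0(z)=O(|z|^{-2})$. Hence
$|1-\phi(z)|\ge1/4$ there for large $|z|$. The zeros of $1-\phi$ are isolated,
so $\gL_\gd$ is finite.

Define a measure on $[0,\infty)$ by $U(B):=\E\#\{J:-\ln L_J\in B\}$. By
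\eqref{geom}, its Laplace transform is $1/(1-\phi)$ for $\Re z>1$. The signed
measure $U_1:=\sum_{n\ge0}(g_1(t)\dd t)^{*n}$ has total variation at most $2$
and Laplace transform $1/(1-\phi_1)$. So $U-U_1$ has the transform
\[
 H:=\frac1{1-\phi}-\frac1{1-\phi_1}=\frac{\phi_0}{(1-\phi)(1-\phi_1)}.
\]
This function is meromorphic in $\Re z>0$ and is $O(|z|^{-2})$ there for large
$|z|$. Its poles are the roots, and its residue at a simple root $\gl$ is
$-1/\phi'(\gl)$.

Choose $\gd'\in(0,\gd)$ with $\gL_{\gd'}=\gL_\gd$. Apply Fourier inversion to
the finite signed measure $e^{-2t}(U-U_1)(dt)$, and then move the line of
integration to $\Re z=\gd'$. This shows that $U-U_1$ has the density
\[
 \frac1{2\pi\ii}\int_{2-\ii\infty}^{2+\ii\infty}e^{tz}H(z)\dd z
 =\sum_{\gl\in\gL_\gd}\frac{e^{\gl t}}{-\phi'(\gl)}+O(e^{\gd't}),
 \qquad t\ge0.
\]
The left side of \eqref{renewal} equals $\int_{[0,\ln x]}f(xe^{-t})\,U(dt)$,
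and $f(xe^{-t})=O(x^\gd e^{-\gd t})$. Hence $U_1$ and the error term in the
density each contribute $O(x^\gd)$. The remaining terms give the sum in
\eqref{renewal}, by the substitution $y=xe^{-t}$.
\end{proof}

\section{Mean and variance}\label{Smean}

For a simple root $\gl$, let $a_\gl:=-1/(\gl\phi'(\gl))$. Note that
$a_1=\ga^{-1}$.

\begin{theorem}\label{TMV}
Assume Condition~A. If\/ $0<\gd\le1$ and the roots in $\gL_\gd$ are simple,
then
\begin{equation}\label{mean}
 m(x)=\sum_{\gl\in\gL_\gd}a_\gl x^\gl+O(x^\gd),\qquad x\ge0.
\end{equation}
In case \textup{(i)} of Theorem~\ref{T1}, if\/ $\max(\Re\gl_2,0)<\gd<1/2$,
then
\begin{equation}\label{var1}
 \gss(x)=\gb x+O(x^{2\gd}),\qquad x\ge0,
\end{equation}
where $\gb$ satisfies \eqref{beta1}. In case \textup{(ii)},
\begin{equation}\label{var2}
 \gss(x)=\gb x\ln x+O(x),\qquad x\ge1,
\end{equation}
where $\gb$ satisfies \eqref{beta2}.
\end{theorem}

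\begin{proof}
For $x\ge1$, \eqref{mean} is Lemma~\ref{Lrenewal} with $f(x)=\ind{x\ge1}$. For
$x<1$ it holds because $m(x)=0$ and $|x^\gl|\le x^\gd$. By \eqref{kill}, it
follows that
\begin{equation}\label{Dm}
 D_m(x,\vv)=\sum_{\gl\in\gL_\gd\setminus\{1\}}
 a_\gl x^\gl\Bigl(\sumjb v_j^\gl-1\Bigr)+O(x^\gd),\qquad x\ge0.
\end{equation}

\smallskip\noindent
Case (i): The sum in \eqref{Dm} is empty, so $h(x)=O(x^{2\gd})$. By
\eqref{var} and Lemma~\ref{Lrenewal}, with $2\gd$ in place of $\gd$,
\[
 \gss(x)=\frac x\ga\int_1^x\frac{h(y)}{y^2}\dd y+O(x^{2\gd}),\qquad x\ge1.
\]
The integral over $(x,\infty)$ is $O(x^{2\gd-1})$. This proves \eqref{var1},
which is trivial for $x<1$, with
\begin{equation}\label{betah}
 \gb=\frac1\ga\int_1^\infty\frac{h(y)}{y^2}\dd y<\infty.
\end{equation}

We next identify this constant. For $\Re z>1$, \eqref{Ndef} and \eqref{geom}
give
\begin{equation}\label{mellin}
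 \int_0^\infty\frac{m(x)}{x^{z+1}}\dd x=\frac1{z(1-\phi(z))},
 \quad\text{whence}\quad
 \int_0^\infty\frac{D_m(x,\vv)}{x^{z+1}}\dd x
 =\frac{\sum_jv_j^z-\phi(z)}{z(1-\phi(z))}.
\end{equation}
Since $D_m(x,\vv)$ is $O(x^\gd)$ and vanishes for $x<1$, the second identity
extends analytically to $\Re z>\gd$, $z\ne1$. At $z=\frac12+\ii u$ its left
side is the Fourier transform of $t\mapsto e^{-t/2}D_m(e^t,\vv)$. Applying
Plancherel's identity and averaging over $\vv$ with the law of $\VV$ turns
\eqref{betah} into \eqref{beta1}.

If $\gb=0$, then $h=0$ a.e., and so $\gss=0$ a.e.\ by \eqref{var} and Fubini's
theorem. However, for $x\ge1$ we have $\P(N(x)=1)=\P(\max_jV_j<1/x)$. This is
continuous in $x$ by Condition~A, and it equals $1$ at $x=1$ and $0$ at $x=b$.
So it lies strictly between $0$ and $1$ on some interval, and $\gss>0$ there.
Hence $\gb>0$.

\smallskip\noindent
Case (ii): Choose $\gd\in(0,1/2)$ with $\gL_\gd=\gL_{1/2}$, and let $\gb$ be
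the finite sum in \eqref{beta2}. Multiply \eqref{Dm} by its complex conjugate
and take expectations. We obtain
\[
 h(x)=\ga\gb x+\sum_\tau c_\tau x^{1+\ii\tau}+O(x^{1/2+\gd}),\qquad x\ge1,
\]
where the $c_\tau$ are constants and $\tau$ runs over finitely many non-zero
reals, arising from pairs of distinct roots. Thus $h(x)=O(x)$ and
$\int_1^xh(y)y^{-2}\dd y=\ga\gb\ln x+O(1)$. Now \eqref{var2} follows from
\eqref{var} and Lemma~\ref{Lrenewal}, with $1$ in place of $\gd$.

If $\gb=0$, then $\psi(\gl_2)=0$, so by continuity $\sum_jv_j^{\gl_2}=1$ on
the support of $\VV$. By Condition~A${}'$, the support has an interior point
$\vv$ with positive coordinates and $v_1\ne v_2$. Differentiating there in the
direction $(1,-1,0,\dots,0)$ gives $v_1^{\gl_2-1}=v_2^{\gl_2-1}$. This is
impossible, since the two sides have different moduli. Hence $\gb>0$.
\end{proof}

\section{A normal approximation}\label{Snormal}

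We compare the characteristic function of $N(x)$ with that of the normal law
with the same mean and variance.

\begin{theorem}\label{Tnormal}
Let $s>1/3$, and suppose that
\begin{equation}\label{hyp}
 D_m(x,\vv)=O(x^s),\qquad D_{\gss}(x,\vv)=O(x^{2s}),\qquad x\ge1.
\end{equation}
Then there is a constant $C$ such that, for all $x\ge0$ and all real $\theta$,
\begin{equation}\label{cf}
 \bigl|\E e^{\ii\theta N(x)}-e^{\ii\theta m(x)-\theta^2\gss(x)/2}\bigr|
 \le C|\theta|^3x^{3s}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\theta$; the implied constants below do not depend on it. Let
$\Phi(x):=\E e^{\ii\theta N(x)}$ and
$G(x):=e^{\ii\theta m(x)-\theta^2\gss(x)/2}$. Both have modulus at most $1$,
and both equal $1$ for $x<1$.

Let $x\ge1$, and write $D_m$ and $D_{\gss}$ for the values at $(x,\VV)$. By
\eqref{rec} and \eqref{var},
\[
 1+\sumjb m(xV_j)=m(x)+D_m,\qquad
 \sumjb\gss(xV_j)=\gss(x)-h(x)+D_{\gss}.
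\]
Together with \eqref{rec}, this gives
\begin{equation}\label{two}
 e^{\ii\theta}\E\prodjb\Phi(xV_j)=\Phi(x),\qquad
 e^{\ii\theta}\E\prodjb G(xV_j)=G(x)\E e^Z,
\end{equation}
where $Z:=\ii\theta D_m+\frac12\theta^2\bigl(h(x)-D_{\gss}\bigr)$.

Put $\eps:=|\theta|x^s$. By \eqref{hyp}, the first term of $Z$ is $O(\eps)$
and the second is $O(\eps^2)$. If $\eps\le1$, Taylor's formula therefore
yields
\[
 e^Z=1+\ii\theta D_m+\tfrac12\theta^2\bigl(h(x)-D_m^2\bigr)
 -\tfrac12\theta^2D_{\gss}+O(\eps^3).
\]
Each of the three middle terms has mean zero. Hence, for some constant
$C_1\ge2$,
\begin{equation}\label{defect}
 \Bigl|e^{\ii\theta}\E\prodjb G(xV_j)-G(x)\Bigr|\le C_1|\theta|^3x^{3s}.
\end{equation}
This holds for $\eps>1$ as well, since the left side is at most $2$.

Let $K:=\sup_{y>0}y^{-3s}|\Phi(y)-G(y)|$, and note that $K\le2$. For numbers
in the closed unit disc, $|\prod_jz_j-\prod_jw_j|\le\sum_j|z_j-w_j|$. So
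\eqref{two} and \eqref{defect} give
\[
 |\Phi(x)-G(x)|\le\E\sumjb K(xV_j)^{3s}+C_1|\theta|^3x^{3s}
 =\bigl(\phi(3s)K+C_1|\theta|^3\bigr)x^{3s}.
\]
Thus $K\le\phi(3s)K+C_1|\theta|^3$. As $3s>1$, we have $\phi(3s)<1$, and
\eqref{cf} follows with $C=C_1/(1-\phi(3s))$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{Sproof}

\noindent
Case (i): Choose $s$ with $\max(\Re\gl_2,1/3)<s<1/2$. By Theorem~\ref{TMV},
\[
 m(x)=\ga^{-1}x+O(x^s),\qquad \gss(x)=\gb x+O(x^{2s}),\qquad x\ge0.
\]
This proves the claims on the moments. By \eqref{kill}, it also proves
\eqref{hyp}. For fixed real $t$, take $\theta=t/\sqrt x$ in \eqref{cf}. The
right side is $O(x^{3s-3/2})$, which tends to $0$. Consequently, the
characteristic function of $(N(x)-\ga^{-1}x)/\sqrt x$ tends to
$e^{-\gb t^2/2}$, and L\'evy's continuity theorem applies.

\medskip\noindent
Case (ii): By \eqref{mean} with $\gd=1/2$, we have
$m(x)=\ga^{-1}x+O(\sqrt x)$ for $x\ge0$, and hence $D_m(x,\vv)=O(\sqrt x)$.
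The variance is given by \eqref{var2}. Moreover,
\[
 \gss(xv)=\gb xv\ln x+O(x),\qquad x\ge1,\quad 0\le v\le1.
\]
Indeed, if $xv\ge1$, this follows from \eqref{var2} because $v\ln v$ is
bounded. If $xv<1$, then $\gss(xv)=0$ and $0\le xv\ln x\le x$. Summing over
the coordinates of $\vv$, we get $\sum_j\gss(xv_j)=\gb x\ln x+O(x)$, so
$D_{\gss}(x,\vv)=O(x)$. Thus \eqref{hyp} holds with $s=1/2$. For
$\theta=t/\sqrt{x\ln x}$, the right side of \eqref{cf} is
$O((\ln x)^{-3/2})$, and we conclude as in case (i).

\medskip\noindent
Case (iii): Write $\gl:=\gl_2$ and $\gamma:=2a_\gl\ne0$. Choose
$\kappa\in(1/2,\Re\gl)$ with $\gL_\kappa=\{1,\gl,\bar\gl\}$. By \eqref{mean},
\begin{equation}\label{mean3}
 m(x)=\ga^{-1}x+\Re(\gamma x^\gl)+r(x),\qquad
 r(x)=O(x^\kappa),\qquad x\ge0.
\end{equation}
For $F(x)=x^\gl$, the term of $M_F(x)$ indexed by $J$ is
$x^\gl(\sum_jL_{Jj}^\gl-L_J^\gl)$. The terms with $|J|<n$ thus add up to
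$x^\gl(W_n-1)$, where $W_n:=\sum_{|J|=n}L_J^\gl$ is Biggins' martingale
\cite{Biggins}. By Lemma~\ref{Lorth}, $W_n$ converges in $L^2$ to a variable
$W$ with mean $1$, and $M_F(x)=x^\gl(W-1)$.

Put $\Xi:=\gamma W$. Inserting \eqref{mean3} into \eqref{main} and using
\eqref{kill}, we obtain the identity
\[
 N(x)=\ga^{-1}x+\Re(\Xi x^\gl)+r(x)+M_r(x).
\]
Since $\kappa>1/2$, Lemma~\ref{Lorth} applies to $r$ and gives
\[
 \bigl\|N(x)-\ga^{-1}x-\Re(\Xi x^\gl)\bigr\|_2=O(x^\kappa).
\]
Division by $x^{\Re\gl}$ yields \eqref{rate}.

It remains to characterize the law of $\Xi$. Sorting words by their first
letter gives $W_{n+1}=\sum_jV_j^\gl W_n^{(j)}$, where $W_n^{(j)}$ is the copy
of $W_n$ built from the $j$th subtree. Letting $n\to\infty$ proves
\eqref{fix}. Uniqueness follows by the usual $L^2$ argument; compare R\"osler
\cite{Roesler}. Let $\eta$ be any law that solves \eqref{fix} and has mean
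$\gamma$ and finite second moment. Take variables $Y_J$ with law $\eta$,
independent of each other and of the tree. By iteration of \eqref{fix},
$\sum_{|J|=n}L_J^\gl Y_J$ has law $\eta$ for every $n$. On the other hand,
\[
 \E\Bigl|\sum_{|J|=n}L_J^\gl Y_J-\gamma W_n\Bigr|^2
 =\phi(2\Re\gl)^n\,\E|Y_\emptyset-\gamma|^2\to0.
\]
Hence $\eta$ is the law of $\gamma W=\Xi$.
\qed

\begin{remark}
The argument in case (iii) works for any number of roots. If
$1/2<\kappa<1$ and the roots in $\gL_\kappa$ are simple, it gives
\[
 \Bigl\|N(x)-\sum_{\gl\in\gL_\kappa}a_\gl W(\gl)x^\gl\Bigr\|_2=O(x^\kappa),
\]
where $W(\gl)$ is the limit $W$ for the root $\gl$. By \eqref{geom} and the
argument for orthogonality in Lemma~\ref{Lorth}, the bilinear covariances are
\[
 \Cov\bigl(W(\gl),W(\gl')\bigr)
 =\frac{\Cov\bigl(\sum_jV_j^\gl,\sum_jV_j^{\gl'}\bigr)}{1-\phi(\gl+\gl')}.
\]
Under Condition~A, this recovers the oscillating variance in
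\cite[Theorem~3.1(v)]{JN}. The moment estimates in \cite{JN} are also proved
under a weaker hypothesis, called Condition~B($\gd$) there. That extension is
not part of Theorem~\ref{T1}, and we do not treat it.
\end{remark}

\section{An example}\label{Sex}

\begin{example}[Uniform bisection]
Let $b=2$, with $V_1$ uniform on $(0,1)$. This case goes back to Sibuya and
Itoh \cite{SI}, and Daly and Wade \cite{DW} have proved a Berry--Esseen bound
for it. Here $\phi(z)=2/(1+z)$, so $1$ is the only root and $\ga=1/2$. The
first transform in \eqref{mellin} is $2/(z-1)-1/z$, whence $m(x)=2x-1$ for
$x\ge1$. For such $x$ it follows that
$D_m(x,\vv)=\sum_j(1-2xv_j)\ind{xv_j<1}$, and an integration gives
\[
 h(x)=\frac2{3x}\Bigl(1+(2-x)(2x^2-2x-1)\ind{x<2}\Bigr).
\]
Formula \eqref{betah} now yields $\gb=8\ln2-5$, in agreement with \cite{JN}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Biggins}
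J.~D. Biggins,
Uniform convergence of martingales in the branching random walk.
\emph{Ann. Probab.} \textbf{20} (1992), 137--151.

\bibitem{CCH}
P.~H.~A. Charmoy, D.~A. Croydon and B.~M. Hambly,
Central limit theorems for the spectra of classes of random fractals.
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 8967--9013.

\bibitem{DW}
F. Daly and A. Wade,
Rates of convergence for extremal spacings in Kakutani's random
interval-splitting process.
Preprint, arXiv:2508.20749.

\bibitem{DM}
D.~S. Dean and S.~N. Majumdar,
Phase transition in a random fragmentation problem with applications to
computer science.
\emph{J. Phys. A} \textbf{35} (2002), L501--L507.

\bibitem{IKM}
A. Iksanov, K. Kolesko and M. Meiners,
Asymptotic fluctuations in supercritical Crump--Mode--Jagers processes.
\emph{Ann. Probab.} \textbf{52} (2024), 1538--1606.

\bibitem{JN}
S. Janson and R. Neininger,
The size of random fragmentation trees.
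\emph{Probab. Theory Related Fields} \textbf{142} (2008), 399--442.
Theorem numbers refer to arXiv:math/0609350.

\bibitem{KKM}
K. Kolesko, A. Ko{\l}odziejska and M. Meiners,
Asymptotic fluctuations in supercritical multi-type Crump--Mode--Jagers
processes.
Preprint, arXiv:2607.22414.

\bibitem{Pittel}
B. Pittel,
Normal convergence problem? Two moments and a recurrence may be the clues.
\emph{Ann. Appl. Probab.} \textbf{9} (1999), 1260--1302.

\bibitem{Roesler}
U. R\"osler,
A fixed point theorem for distributions.
\emph{Stochastic Process. Appl.} \textbf{42} (1992), 195--214.

\bibitem{Sgibnev}
M. Sgibnev,
Exact asymptotic behaviour of the expected number of particles of an
age-dependent branching process.
\emph{Yokohama Math. J.} \textbf{49} (2002), 131--148.

\bibitem{SI}
M. Sibuya and Y. Itoh,
Random sequential bisection and its associated binary tree.
\emph{Ann. Inst. Statist. Math.} \textbf{39} (1987), 69--84.

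\bibitem{Stone}
C. Stone,
On absolutely continuous components and renewal theory.
\emph{Ann. Math. Statist.} \textbf{37} (1966), 271--275.

\end{thebibliography}

\end{document}
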